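\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{OP}[Thm]{Open Problem}
\newtheorem*{thma}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Holomorphic symplectic factorization from one entry]{Holomorphic Factorization of Symplectic Matrices from a Single Entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that null-homotopic holomorphic maps from a finite dimensional reduced Stein space to $\Sp_{4}(\C)$, and more generally to $\Sp_{2n}(\C)$, factor into elementary symplectic matrices with holomorphic entries. The Oka principle is used only to make one matrix entry equal to $1$.
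\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Gaussian elimination writes a complex matrix of determinant one as a product of elementary matrices. When the matrix depends on parameters, one would like the factors to depend on them in the same way. Polynomial dependence was studied by Cohn \cite{Cohn} and Suslin \cite{Suslin}, and continuous dependence by Vaserstein \cite{Vaserstein}. The holomorphic question was raised by Gromov \cite{Gromov} and answered for $\SL_n$ by Ivarsson and Kutzschebauch \cite{IK}.

For symplectic groups, the polynomial case goes back to Kopeiko \cite{Kopeiko} and to Grunewald, Mennicke and Vaserstein \cite{GMV}. Ivarsson, Kutzschebauch and L{\o}w settled the continuous case in \cite{IKL20} and the holomorphic case for $\Sp_4$ in \cite{IKL23}. Schott \cite{Schott} extended the latter to all sizes. The purpose of this paper is to give a simpler proof of their theorem, which reads as follows in the notation of Section \ref{s:continuous}.

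\begin{thma}[see Theorem \ref{t:main}]
Every null-homotopic holomorphic map $f$ from a finite dimensional reduced Stein space $X$ to $\Sp_{2n}(\C)$ has the form
\[ f(x)=M_1(G_1(x))\cdots M_N(G_N(x)) \]
with holomorphic $G_1,\dots,G_N\colon X\to\C^{n(n+1)/2}$. The number $N$ can be chosen to depend only on $n$ and $\dim X$.
\end{thma}

The main theorem of \cite{IKL23} is the case $n=2$.

The earlier proofs use the Oka principle to produce a holomorphic product of elementary matrices with the same last row as $f$. This is a system of $2n$ equations, and the work lies in showing that it defines a stratified elliptic submersion. In \cite{IKL23} and \cite{Schott} the system is reduced to $n$ equations, after which a long analysis of vector fields is needed. The simplest previous proof known to us is that of Huang, Kutzschebauch and Tran \cite{HKT}. They pass to a larger class of factors, determine the singular set of the last row map, divide its target into $2n$ strata, and eliminate all equations but one over each stratum. They then convert their factors back into elementary ones. All three proofs also assume the theorem of \cite{IK} for $\SL_2$.

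Our observation is that there is no need to prescribe a row. It suffices to multiply $f$ by elementary matrices so that its \emph{upper left entry} becomes $1$, for then elimination proceeds by polynomial formulas. This is a single equation from the outset. It is affine in each unknown, so the set of its regular solutions carries an explicit global spray. No singular set has to be computed, no stratification has to be constructed, and the case of $\SL_2=\Sp_2$ is proved along the way.

We quote two results, both of which are also used in all the earlier proofs: continuous factorization (Theorem \ref{t:continuous}) and the Oka principle for submersions with a spray (Theorem \ref{t:oka}). Everything else is proved here, though several ingredients are borrowed. The vector fields of Section \ref{s:prop} are those of \cite[Lemmas 5.2 and 5.3]{IK}, used also in \cite{HKT}. Adding factors to make a continuous solution regular, and using the Oka homotopy to continue the induction, are ideas from \cite{IK} and \cite{IKL23}. The elimination step is a standard kind of argument, compare \cite{GMV}. What is new is the equation to which these tools are applied.

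Section \ref{s:continuous} fixes notation and recalls the continuous result. In Section \ref{s:main} we deduce the theorem from a lemma of linear algebra and a proposition about one equation. After recalling the Oka principle in Section \ref{s:sprays}, we prove the lemma in Section \ref{s:lemma} and the proposition in Section \ref{s:prop}. Section \ref{s:questions} counts the factors and poses two questions.

\section{Continuous factorization}\label{s:continuous}

We write vectors in $\C^{2n}$ as pairs $(a,c)$ of columns in $\C^n$. The group $\Sp_{2n}(\C)$ consists of the matrices preserving the form
\[ \omega\bigl((a,c),(b,d)\bigr)=a^Td-c^Tb, \]
and $\Sp_0(\C)$ is the trivial group. Let $\Sym_n$ be the space of complex symmetric $(n\times n)$-matrices. The entries on and above the diagonal identify it with $\C^{n(n+1)/2}$. The \emph{elementary symplectic matrices} are
\[ L(S)=\begin{pmatrix} I&0\\ S&I\end{pmatrix},\qquad U(S)=\begin{pmatrix} I&S\\ 0&I\end{pmatrix},\qquad S\in\Sym_n, \]
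where $I$ is the $(n\times n)$ identity matrix. Their inverses are $L(-S)$ and $U(-S)$. Put $M_k=L$ for odd $k$ and $M_k=U$ for even $k$, and define
\[ \Psi_K(S_1,\dots,S_K)=M_1(S_1)\cdots M_K(S_K). \]
After inserting factors $L(0)$ or $U(0)$, any finite product of elementary symplectic matrices takes this form, with $K$ even and as large as we wish.

A map is \emph{null-homotopic} if it is homotopic, through continuous maps, to a constant. The following is \cite[Theorem 1.3]{IKL20}; for $n=1$ it is due to Vaserstein \cite{Vaserstein}.

\begin{Thm}\label{t:continuous}
If $X$ is a normal topological space of finite covering dimension, then each null-homotopic continuous map $X\to\Sp_{2n}(\C)$ is a finite product of elementary symplectic matrices whose entries are continuous functions on $X$.
\end{Thm}

As usual, Stein spaces are second countable. A Stein space of dimension $d$ is thus metrizable and has covering dimension $2d$, so the theorem applies to it.

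\section{Statement and proof of the main result}\label{s:main}

\begin{Thm}\label{t:main}
For all $n\ge1$ and $d\ge0$ there is a number $N=N(n,d)$ with the following property. If $X$ is a reduced Stein space of dimension $d$ and $f\colon X\to\Sp_{2n}(\C)$ is holomorphic and null-homotopic, then $f=\Psi_N\circ G$ for some holomorphic map $G\colon X\to(\Sym_n)^N$.
\end{Thm}

The proof rests on two statements. For the first, let $\psi\colon\Sp_{2n-2}(\C)\to\Sp_{2n}(\C)$ be the embedding that fixes the basis vectors numbered $1$ and $n+1$ and acts on the remaining coordinates. It takes elementary matrices to elementary matrices, since $\psi(M_k(S))=M_k(0\oplus S)$. Put
\[ \Sigma=\{g\in\Sp_{2n}(\C): g_{11}=1\}. \]

\begin{Lem}\label{l:gauss}
There are maps $\Gamma\colon\Sigma\to(\Sym_n)^6$ and $\rho\colon\Sigma\to\Sp_{2n-2}(\C)$, given by polynomials in the matrix entries, such that
\[ g=\Psi_6(\Gamma(g))\,\psi(\rho(g))\qquad\text{for all } g\in\Sigma. \]
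\end{Lem}

In the second statement, $d_zP$ denotes the differential of $P(x,z)$ with respect to $z=(z_1,\dots,z_m)$.

\begin{Prop}\label{p:equation}
Let $X$ be a finite dimensional reduced Stein space, and let $P\colon X\times\C^m\to\C$ be a holomorphic function that is affine in each variable $z_i$ separately. Suppose that $F_0\colon X\to\C^m$ is continuous and satisfies
\[ P(x,F_0(x))=1,\qquad d_zP(x,F_0(x))\ne0\qquad\text{for all }x\in X. \]
Then there is a homotopy $F_t\colon X\to\C^m$, $0\le t\le1$, from $F_0$ to a holomorphic map $F_1$, such that $P(x,F_t(x))=1$ for all $x$ and $t$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{t:main}]
We first show that each individual $f$ has a finite holomorphic factorization. We use induction on $n$, starting from the trivial case $n=0$.

Let $n\ge1$. Theorem \ref{t:continuous} provides an even number $K$ and a continuous map $A\colon X\to(\Sym_n)^K$ with $f=\Psi_K\circ A$. We allow two more factors. For $x\in X$ and $z=(S_1,\dots,S_{K+2})\in(\Sym_n)^{K+2}\cong\C^m$, put
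\[ g(x,z)=\Psi_{K+2}(z)^{-1}f(x)=M_{K+2}(-S_{K+2})\cdots M_1(-S_1)\,f(x), \]
and let $P(x,z)$ be the upper left entry of $g(x,z)$. Each coordinate $z_i$ occurs in only one factor of this product, and that factor is an affine function of $z_i$. Hence the holomorphic function $P$ is affine in each $z_i$.

For $\tau\in\C$ and $z=(A(x),-I,-\tau I)$ we have
\begin{equation}\label{e:regular}
g(x,z)=U(\tau I)L(I)=\begin{pmatrix}(1+\tau)I&\tau I\\ I&I\end{pmatrix},
\end{equation}
so that $P(x,z)=1+\tau$. The value and the derivative of this expression at $\tau=0$ show that $F_0=(A,-I,0)$ satisfies both hypotheses of Proposition \ref{p:equation}. Let $F_t$ be the resulting homotopy and put $g_t(x)=g(x,F_t(x))$.

The maps $g_t$ take values in $\Sigma$. The map $g_1$ is holomorphic, and by \eqref{e:regular} the map $g_0$ is the constant $L(I)$. Consequently $\rho\circ g_1\colon X\to\Sp_{2n-2}(\C)$ is holomorphic, and $\rho\circ g_t$ is a homotopy joining it to a constant. By the induction hypothesis, $\rho\circ g_1$ is a finite product of holomorphic elementary symplectic matrices. The same is then true of $f$, because Lemma \ref{l:gauss} gives
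\begin{equation}\label{e:final}
f(x)=\Psi_{K+2}(F_1(x))\;\Psi_6\bigl(\Gamma(g_1(x))\bigr)\;\psi\bigl(\rho(g_1(x))\bigr).
\end{equation}
This completes the induction.

The uniform bound follows by the disjoint union argument of \cite{Vaserstein} and \cite{IKL23}. Suppose that no $N(n,d)$ exists. Then for each $i\geq 1$ there are a reduced Stein space $X_i$ of dimension $d$ and a null-homotopic holomorphic map $f_i\colon X_i\to\Sp_{2n}(\C)$ that is not of the form $\Psi_i\circ G$ with $G$ holomorphic. The disjoint union of the $X_i$ is a reduced Stein space of dimension $d$. The $f_i$ define a holomorphic map on it, which is null-homotopic since $\Sp_{2n}(\C)$ is path connected. By the first part, this map equals $\Psi_N\circ G$ for some $N$ and some holomorphic $G$. Restricting to $X_N$ gives a contradiction.
\end{proof}

It remains to prove Lemma \ref{l:gauss} and Proposition \ref{p:equation}.

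\section{Sprays}\label{s:sprays}

A holomorphic map $h\colon Z\to X$ of reduced complex spaces is a \emph{submersion} if, near each point of $Z$, a biholomorphism over $X$ identifies it with a projection $V\times W\to V$, where $V\subset X$ and $W\subset\C^k$ are open. The fibers of $h$ are then manifolds. We need only sprays defined on a trivial bundle over all of $Z$.

\begin{Def}\label{d:spray}
A \emph{dominating spray} for a submersion $h\colon Z\to X$ is a holomorphic map $\sigma\colon Z\times\C^r\to Z$ such that, for every $y\in Z$,
\begin{itemize}
\item[(i)] $\sigma(y,0)=y$ and $h(\sigma(y,s))=h(y)$ for all $s\in\C^r$, and
\item[(ii)] the differential of $s\mapsto\sigma(y,s)$ at $s=0$ maps $\C^r$ onto the tangent space at $y$ of the fiber through $y$.
\end{itemize}
\end{Def}

The following Oka principle is due to Gromov \cite{Gromov}, with detailed proofs and extensions by Forstneri\v c and Prezelj \cite{FP01,FP02}. For Stein spaces it is a special case of \cite[Theorem 8.3]{Forstneric}.

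\begin{Thm}\label{t:oka}
Let $h\colon Z\to X$ be a holomorphic submersion onto a finite dimensional reduced Stein space. If $h$ has a dominating spray, then every continuous section of $h$ is homotopic, through continuous sections, to a holomorphic section.
\end{Thm}

\begin{Rem}
The cited theorem asks only for sprays locally over the strata of some stratification of $X$ by manifolds. A global spray supplies these by restriction, for any such stratification.
\end{Rem}

\section{Proof of Lemma \ref{l:gauss}}\label{s:lemma}

If $n=1$, then $g=L(g_{21})U(g_{12})$ for $g\in\Sigma$, and we take $\Gamma(g)=(g_{21},g_{12},0,0,0,0)$.

Let $n\ge2$ and let $e_1,\dots,e_n$ be the standard basis of $\C^n$. Elementary matrices act by
\[ L(S)(a,c)=(a,c+Sa),\qquad U(S)(a,c)=(a+Sc,c). \]
For $u,v\in\C^n$ define the symmetric matrix
\[ T_j(u,v)=v\,e_j^T+e_j\,v^T-(v^Tu)\,e_je_j^T. \]
If $u_j=1$, then $T_j(u,v)\,u=v$. So whenever one half of a vector has a coordinate equal to $1$, a single elementary matrix changes the other half to any value we choose. We use this to move two columns of $g$ to the basis vectors $p=(e_1,0)$ and $q=(0,e_1)$.

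Write $gp=(a,c)$. Then $a_1=g_{11}=1$, and
\[ (a,c)\xrightarrow{\,L(S_1)\,}(a,e_1)\xrightarrow{\,U(S_2)\,}(e_1,e_1)\xrightarrow{\,L(S_3)\,}(e_1,0), \]
where
\[ S_1=T_1(a,e_1-c),\qquad S_2=T_1(e_1,e_1-a),\qquad S_3=-I. \]
Thus $g'=L(S_3)U(S_2)L(S_1)\,g$ fixes $p$.

Write $g'q=(b,d)$. Then $d_1=\omega(p,g'q)=\omega(g'p,g'q)=1$, and
\[ (b,d)\xrightarrow{\,U(S_4)\,}(e_2,d)\xrightarrow{\,L(S_5)\,}(e_2,e_1)\xrightarrow{\,U(S_6)\,}(0,e_1), \]
where
\[ S_4=T_1(d,e_2-b),\qquad S_5=T_2(e_2,e_1-d),\qquad S_6=T_1(e_1,-e_2). \]
These last three matrices fix $p$. This is clear for $U(S_4)$ and $U(S_6)$, and it holds for $L(S_5)$ because $S_5e_1=(1-d_1)e_2=0$.

The symplectic matrix $M_6(S_6)\cdots M_1(S_1)\,g$ therefore fixes both $p$ and $q$. It preserves their $\omega$-orthogonal complement, which is spanned by the other basis vectors, so it equals $\psi(\rho(g))$ for a unique $\rho(g)\in\Sp_{2n-2}(\C)$. Putting $\Gamma(g)=(-S_1,\dots,-S_6)$ gives the required identity. No division has occurred, so $\Gamma$ and $\rho$ are polynomial in the entries of $g$. \qed

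\section{Proof of Proposition \ref{p:equation}}\label{s:prop}

Write $P_i=\partial P/\partial z_i$ and consider
\[ Z=\{(x,z)\in X\times\C^m: P(x,z)=1,\ d_zP(x,z)\ne0\}, \]
with the projection $h\colon Z\to X$. By hypothesis $x\mapsto(x,F_0(x))$ is a continuous section of $h$, so in particular $h$ is surjective. By Theorem \ref{t:oka} it suffices to show that $h$ is a submersion with a dominating spray.

The function $P_k$ does not depend on $z_k$. Where $P_k\ne0$, the equation $P=1$ is equivalent to
\[ z_k=\bigl(1-P|_{z_k=0}\bigr)/P_k. \]
Hence $Z$ is covered by open sets that are graphs over open subsets of $X\times\C^{m-1}$, and $h$ is a submersion. The tangent spaces of its fibers are the kernels of $d_zP$.

For $i\ne j$ consider the vector field
\[ V_{ij}=P_j\frac{\partial}{\partial z_i}-P_i\frac{\partial}{\partial z_j}, \]
which satisfies $V_{ij}P=0$. At a point where $P_k\ne0$, the $m-1$ vectors $V_{ik}$, $i\ne k$, are linearly independent. So the $V_{ij}$ span $\ker d_zP$ at every point of $Z$.

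To integrate $V_{ij}$, write $P=\alpha+\beta z_i+\gamma z_j+\delta z_iz_j$, where the coefficients are holomorphic functions of $x$ and the remaining coordinates. These coefficients are constant along the flow, and the flow equations
\[ \dot z_i=\gamma+\delta z_i,\qquad \dot z_j=-\beta-\delta z_j \]
are affine and uncoupled. In terms of the entire function $\varepsilon(u)=(e^u-1)/u$, their solution at time $s\in\C$ is
\[ z_i\mapsto z_i+s\,\varepsilon(s\delta)(\gamma+\delta z_i),\qquad z_j\mapsto z_j-s\,\varepsilon(-s\delta)(\beta+\delta z_j). \]
The flow is thus defined and holomorphic on all of $\C\times X\times\C^m$. For fixed $s$ and $x$ it is an automorphism of $\C^m$ that leaves the function $P(x,\cdot)$ unchanged. By the chain rule it also preserves the condition $d_zP\ne0$. Hence it maps each fiber of $h$ to itself.

Let $\varphi_1,\dots,\varphi_r$ be the flows of all the $V_{ij}$, in any order, and put
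\[ \sigma(y,s_1,\dots,s_r)=\varphi_1^{s_1}\circ\dots\circ\varphi_r^{s_r}(y),\qquad y\in Z. \]
This holomorphic map satisfies (i) of Definition \ref{d:spray}. Its partial derivatives at $s=0$ are the vectors $V_{ij}(y)$, so it satisfies (ii) as well. This proves the proposition, and with it Theorem \ref{t:main}. \qed

\section{Number of factors and open questions}\label{s:questions}

Formula \eqref{e:final} shows that passing from $\Sp_{2n}$ to $\Sp_{2n-2}$ costs at most eight factors more than a continuous factorization of even length. Suppose that, for $1\le j\le n$, an even number $K_j$ of continuous factors suffices for all null-homotopic maps $X\to\Sp_{2j}(\C)$. Then $K_1+\dots+K_n+8n$ holomorphic factors suffice for $\Sp_{2n}(\C)$. We have not tried to optimize this count. Numerical bounds for $\dim X\le2$ can be found in \cite{HKT}.

\begin{OP}
How large can the difference be between the least number of holomorphic factors and the least number of continuous factors of a given holomorphic map?
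\end{OP}

Our argument bypasses the fibers of the last row map, so it does not recover the results of \cite{IKL23} and \cite{Schott} on their geometry. On the other hand, Proposition \ref{p:equation} makes no reference to the symplectic group. It can be used whenever the elementary factors depend affinely on their parameters. For orthogonal groups, continuous factorization has recently been established by Huang and Tran \cite{HT}.

\begin{OP}
Can the reduction to one matrix entry be adapted to give holomorphic factorization in every simply connected complex semisimple group?
\end{OP}

\end{document}
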